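\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\let\eps=\varepsilon
\def\dvec{{\boldsymbol d}}
\def\one{{\boldsymbol 1}}
\def\E{\mathbb E}
\def\Reals{\mathbb R}
\def\Ent{\mathrm{Ent}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\trans{^{\mathrm t}}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\cQ{\mathcal Q}
\def\mc{\mathsf c}
\def\ms{\mathsf s}

\title{Uniform hypergraphs with irregular degrees\\ at every edge size and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an asymptotic formula for the number of simple $r$-uniform hypergraphs on $n$ vertices with given degrees, for all $3\le r\le n-3$ and any number $m$ of edges. It is the Gaussian estimate of Greenhill, Isaev, Makai and McKay multiplied by an explicit product of Stirling ratios. After complementing so that $m\le\frac12\binom nr$, the only assumption is that the parameters of the associated $\beta$-model exist and differ by at most $c\log(nm)$. This lets the degrees vary by a power of $nm$, and we show that it is best possible apart from the value of $c$. The assumption can be dropped when the degrees satisfy $\sum_j d_j(m-d_j)\ge Cm^2\log m$.
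\end{abstract}

\section{Introduction}

Let $H_r(\dvec)$ be the number of simple $r$-uniform hypergraphs on $[n]=\{1,\dots,n\}$ with degree sequence $\dvec=(d_1,\dots,d_n)$. Such a hypergraph has $m=\frac1r\sum_jd_j$ edges and average degree $d=rm/n$. We always assume that $m$ is an integer.

Greenhill, Isaev, Makai and McKay~\cite{GIMM} found $H_r(\dvec)$ asymptotically in terms of the solution of a system of $n$ equations. For $r\le n/2$, their theorem requires $d\gg nr^4\log n$ and confines the degrees to $d\,(1+O(1/r))$. We remove the first restriction. We replace the second by one that lets the degrees differ by a factor $(nm)^c$, whatever the edge size.

The other known formulae concern sparse or nearly regular sequences. Dudek, Frieze, Ruci\'nski and \v Sileikis~\cite{DFRS} treated the regular case with $r$ fixed and $d=o(n^{1/2})$. Blinovsky and Greenhill~\cite{BG} allowed any degrees with $r^4d_{\max}^3=o(nd)$. Kam\v cev, Liebenau and Wormald~\cite{KLW} extended the sparse range. They also covered degrees within $d^{1-\varphi}$ of $d$, where $\frac49<\varphi<\frac12$, under conditions that include $r<n^{1/4}$ and density $O(1/r)$. Kuperberg, Lovett and Peled~\cite{KLP} counted regular hypergraphs when the hypergraph and its complement both have at least $n^C$ edges.

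More is known for graphs. Barvinok and Hartigan~\cite{BH} allowed the degrees of dense graphs to vary by constant factors, and Isaev and McKay~\cite{IM} recently did so for average degree as small as $n^\eps$. Related results on 0-1 matrices appear in~\cite{BH,CM,LW}. For hypergraphs with $r\to\infty$, we know of no earlier formula outside the sparse range in which the degrees may differ by a constant factor.

Like~\cite{GIMM}, we use the complex-analytic method of McKay and Wormald~\cite{MW}. When $d\ll n$, the integral that arises is exponentially smaller than the integral of its absolute value. Isaev and McKay~\cite{IM} first overcame this obstacle, for graphs, in combination with a cumulant expansion. We instead move each variable to a contour on which its own factor of the integrand is exactly Gaussian. For large edges we also transpose the problem, so that there is one variable for each edge.

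\subsection{Notation, assumptions and the main result}

The letter $W$ always denotes an $r$-subset of $[n]$, with indicator vector $\one_W$, and $\beta(W)=\sum_{j\in W}\beta_j$. Consider the system
\begin{equation}\label{system}
 \sum_{W\ni j}\lambda_W=d_j\quad(j\in[n]),\qquad\text{where }\lambda_W=\frac{e^{\beta^*(W)}}{1+e^{\beta^*(W)}}.
\end{equation}
Its solution $\beta^*\in\Reals^n$, if there is one, is the unique minimiser of the strictly convex function
\[
 \Psi(\beta)=\sum_W\log\bigl(1+e^{\beta(W)}\bigr)-\sum_j\beta_jd_j .
\]
In that case $\sum_W\lambda_W=m$ and $0<d_j<m$ for all $j$. Put $w_W=\lambda_W(1-\lambda_W)$ and
\begin{gather*}
 \varSigma=\sum_Ww_W\one_W\one_W\trans,\qquad K=\exp\Bigl(\max_{j,k}|\beta_j^*-\beta_k^*|\Bigr),\\
 \Ent=\Psi(\beta^*)=-\sum_W\bigl(\lambda_W\log\lambda_W+(1-\lambda_W)\log(1-\lambda_W)\bigr).
\end{gather*}
Writing $|\cdot|$ for the determinant, the estimate of~\cite{GIMM} is
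\[
 G_r(\dvec)=\frac{r\,e^{\Ent}}{(2\pi)^{n/2}\,|\varSigma|^{1/2}}.
\]
(The matrix $A$ of that paper is $\varSigma/2$.)

By~\cite[Lemma~1.2]{GIMM}, the values of $H_r(\dvec)$, $G_r(\dvec)$ and $K$ do not change when every edge is complemented, or when the edge set is complemented. So it is enough to study the \emph{first quadrant}, where $r\le n/2$ and $m\le\frac12\binom nr$. There, \cite[Theorem~1.1]{GIMM} gives $H_r(\dvec)\sim G_r(\dvec)$ if $r\ge3$, $d\gg nr^4\log n$ and $\log K=O(1/r)$.

Let $g(k)=\sqrt{2\pi k}\,(k/e)^k/k!$ and define
\[
 \varGamma(\dvec)=e^{1/2}\Bigl(1-\frac1m\Bigr)^{(m-1)/2}g(m)\prod_{j=1}^n\frac{g(d_j)\,g(m-d_j)}{g(m)}.
\]

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $3\le r\le n-3$ and $m\le\frac12\binom nr$, and suppose that \eqref{system} has a solution with
\begin{equation}\label{spread}
 \max_{j,k\in[n]}|\beta^*_j-\beta^*_k|\le c_0\log(nm).
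\end{equation}
Then, with an absolute implicit constant,
\[
 H_r(\dvec)=\bigl(1+O((nm)^{-c_0})\bigr)\,\varGamma(\dvec)\,G_r(\dvec).
\]
\end{theorem}

We have not optimised the error term or made $c_0$ explicit. In part of the range of~\cite{GIMM}, the error term proved there is smaller than ours.

The theorem determines when the uncorrected formula is valid. Stirling's formula shows that $-\log g(k)$ has order $1/k$ and that $0<\log g(k+1)-\log g(k)=O(k^{-2})$. So for large $n$, $-\log\varGamma(\dvec)$ has the order of $\sum_j1/\min\{d_j,m-d_j\}$. Together with Lemma~\ref{compare}(a) below, this gives the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, $H_r(\dvec)\sim G_r(\dvec)$ as $n\to\infty$ if and only if $\sum_j1/\min\{d_j,m-d_j\}\to0$. In the first quadrant with $K=O(1)$, this happens if and only if $d/n\to\infty$.
\end{corollary}

\subsection{The assumption on $\beta^*$}

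For large edges, \eqref{spread} is usually unnecessary. Define
\[
 p_j=d_j/m,\qquad q_j=1-p_j,\qquad v_j=p_jq_j,\qquad V=\sum_jv_j .
\]

\begin{theorem}\label{large}
There is an absolute constant $C_0$ such that, if $1\le d_j\le m-1$ for all $j$ and $V\ge C_0\log m$, then \eqref{system} has a solution and
\[
 H_r(\dvec)=\bigl(1+O(V^{-1/2})\bigr)\,\varGamma(\dvec)\,G_r(\dvec).
\]
\end{theorem}

For example, this covers every sequence with $1\le d_j\le0.99m$ when $r\ge100C_0\log m$. The condition on $V$ is best possible up to the constant: if $n=2r$, $m=2^n$ and all $d_j=m/2$, then $V=\log m/\log16$ and there is no hypergraph.

The next lemma deduces a bound on $K$ from the degrees alone.

\begin{lemma}\label{exist}
Let $3\le r\le n-3$ and $1\le d_j\le m-1$ for all $j$. Put $K_0=11\max_{j,k}p_jq_k/(p_kq_j)$. If\/ $2m\le\sum_{t\ge0}\binom rt\binom{n-r}tK_0^{-t}$, then \eqref{system} has a solution with $K\le K_0$.
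\end{lemma}

One might hope that Theorem~\ref{main} holds whenever \eqref{system} has a solution. This is false, and $c_0$ cannot even be taken arbitrarily large.

\begin{theorem}\label{sharp}
For each fixed $r\ge3$ there is a constant $C_r$ such that, for infinitely many $n$, some $\dvec$ with $m\le\frac12\binom nr$ has $H_r(\dvec)=0$ although \eqref{system} has a solution with $\log K\le C_r\log n$.
\end{theorem}

Liu~\cite{Liu} first showed that the polytope of degree sequences contains lattice points, with sum divisible by $r$, that are not degree sequences. Theorem~\ref{sharp} finds such points in the interior, with control of $\beta^*$.

\subsection{Structure of the paper}

Section~\ref{s:outline} reduces Theorem~\ref{main} to Theorem~\ref{large} and two lemmas about small edges. Section~\ref{s:bounds} collects some bounds and constructs the contour. The two lemmas are proved in Section~\ref{s:small}, and Theorem~\ref{large} in Section~\ref{s:large}. Section~\ref{s:beta} proves Lemma~\ref{exist} and Theorem~\ref{sharp}.

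The letters $c,C$ denote positive absolute constants that may change between occurrences. We write $|x|_{2\pi}$ for the distance from $x$ to $2\pi\mathbb Z$, $e_k$ for the elementary symmetric polynomials, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\|\cdot\|_F$ for the Frobenius norm.

\section{Proof outline for Theorem~\ref{main}}\label{s:outline}

Complementing every edge does not change $m$ or $\varGamma(\dvec)$, so we work in the first quadrant. An \emph{instance} is a triple $(n,r,\dvec)$ in the first quadrant, with $r\ge3$, for which $\beta^*$ exists. The next two lemmas concern sequences of instances with $n\to\infty$.

\begin{lemma}\label{middle}
If $d\ge n^{2/5}$ and $rK=d^{o(1)}$, then $H_r(\dvec)=(1+O(d^{-0.03}))\varGamma(\dvec)G_r(\dvec)$.
\end{lemma}

\begin{lemma}\label{sparse}
If $d<n^{2/5}$ and $rK=n^{o(1)}$, then $H_r(\dvec)=(1+O(n^{-1/5+o(1)}))\varGamma(\dvec)G_r(\dvec)$.
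\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that there is $\eps>0$ such that the relative error is at most $(nm)^{-1/300}$ for all instances with $n\ge1/\eps$ and $rK\le(nm)^\eps$. If not, there is a sequence of counterexamples with $n\to\infty$ and $rK=(nm)^{o(1)}$. Along a subsequence, either $d\ge n^{2/5}$ and so $nm\le d^6$, or $d<n^{2/5}$ and so $nm\le n^{12/5}$. This contradicts Lemma~\ref{middle} or Lemma~\ref{sparse}.

Take $c_0=\min\{\eps/8,1/300\}$, and suppose that $K\le(nm)^{c_0}$ but $rK>(nm)^\eps$. Lemma~\ref{compare}(a) gives $V\ge r/(2K^2)\ge\frac12(nm)^{5c_0}$, so Theorem~\ref{large} applies when $n$ is large. There are only finitely many instances with $n$ bounded.
\end{proof}

\section{Properties of $\varSigma$ and other bounds}\label{s:bounds}

\subsection{Exchanging two vertices}

\begin{lemma}\label{compare}
The following hold for every instance, where $w=\sum_Ww_W$.
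\begin{itemize}\itemsep=0pt
\item[(a)] $d/K\le d_j\le Kd$ and $m-d_j\ge m/(2K)$. Hence $V\ge r/(2K^2)$.
\item[(b)] $m/(3rK)\le w\le m$ and $d/(3rK^2)\le\varSigma_{jj}\le Kd$. Also $\varSigma_{jk}\le K^2rd/n$ for $j\ne k$, and every $\lambda_W$ is at most $\bar\lambda:=CK^3d/n^2$.
\item[(c)] For $\theta\in\Reals^n$, let $\dist(\theta)=\min_{t\in(2\pi/r)\mathbb Z}\sum_j|\theta_j-t|_{2\pi}^2$. Then
\[
 \cQ(\theta):=\sum_Ww_W|\theta(W)|_{2\pi}^2\ge\frac{c\,d}{r^2K^5}\dist(\theta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Replacing one vertex of $W$ changes each of $\lambda_W$, $1-\lambda_W$ and $w_W$ by a factor of at most $K$. Let $\nu$ be the probability measure proportional to $\lambda_W$ or to $w_W$. Averaging over the vertex that is exchanged, and conditioning on $j\in W$ for the last two bounds, gives
\begin{gather*}
 \frac r{Kn}\le\nu(j\in W)\le\frac{Kr}n,\qquad \nu(j\notin W)\ge\frac{n-r}{Kn},\\
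 \nu(j,k\in W)\le\frac{K^2r^2}{n^2},\qquad \nu(j\in W,\,k\notin W)\ge\frac{r(n-r)}{K^2n^2}.
\end{gather*}
This proves (a). For $j\in W$, replacing two other vertices of $W$ shows that $d_j\ge K^{-2}\binom{n-r}2\lambda_W$, which gives the bound on $\lambda_W$.

For the rest of (b) it suffices to bound $w$ from below. Let $W,W'$ be independent and uniform, and join them by a random shortest sequence of single replacements. Given its length, which is at most $r$, each set in the sequence is uniform. A step from a set $U$ changes $\lambda_U$ by at most $Kw_U$. Hence
\[
 \tfrac12\,\E\lambda_W\le\E\lambda_W(1-\lambda_{W'})\le\E w_W+\E|\lambda_W-\lambda_{W'}|\le(1+rK)\,\E w_W,
\]
and $w\ge m/(3rK)$.

For (c), if $W'$ arises from $W$ by replacing $j$ with $k$, then
\[
 w_W|\theta_j-\theta_k|_{2\pi}^2\le2w_W|\theta(W)|_{2\pi}^2+2Kw_{W'}|\theta(W')|_{2\pi}^2 .
\]
Summing over $W,j,k$ shows that some $k$ satisfies $\sum_j|\theta_j-\theta_k|_{2\pi}^2\le4K^3n\cQ/w$. Next, average the inequality $|r\theta_k|_{2\pi}^2\le2|\theta(W)|_{2\pi}^2+2r\sum_{j\in W}|\theta_j-\theta_k|_{2\pi}^2$ with weights $w_W/w$. This gives $|r\theta_k|_{2\pi}^2\le10r^2K^4\cQ/w$. Therefore $\dist(\theta)\le28K^4n\cQ/w$, and (c) follows from (b).
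\end{proof}

\subsection{A contour for one variable}

For $0<a<1$, let $\varphi_a(x)=(1-a+ae^{ix})e^{-iax}$. Uniformly in $a$,
\begin{align}
 \log\varphi_a(x)&=-\tfrac12a(1-a)x^2\,(1+O(|x|)) &&(|x|\le c),\label{taylor}\\
 |\varphi_a(x)|&\le\exp\bigl(a(1-a)(-c\,|\Re x|_{2\pi}^2+C(\Im x)^2)\bigr)&&(|\Im x|\le1).\label{modulus}
\end{align}
For \eqref{modulus}, note that $|\varphi_a(s+iy)|=\varphi_a(iy)\,|\varphi_{a'}(s)|$ for some $a'$ with $a'(1-a')$ of the same order as $a(1-a)$. Also $|\varphi_{a'}(s)|\le e^{-a'(1-a')(1-\cos s)}$.

The next lemma follows the usual steepest descent substitution with a second substitution, built from the solution of Stein's equation, which removes the Jacobian.

\begin{lemma}\label{contour}
Let $X$ be a sum of independent Bernoulli variables with integer mean and sufficiently large variance $\sigma^2$. Put $f(\theta)=\E e^{i\theta(X-\E X)}$ and $b=\mathbb P(X=\E X)$. Let $\sigma^{-1}\log\sigma\le\rho\le c$, and let $T$ be $N(0,\sigma^{-2})$ conditioned on $|T|\le\rho$. Then $\sqrt{2\pi}\,\sigma b=1+O(\sigma^{-2})$, and there is a smooth map $\psi:[-\rho,\rho]\to\mathbb C$ with
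\[
 \psi(t)=t+O(t^2+\sigma^{-2}),\qquad\psi'(t)=1+O(\rho),
\]
such that $f(\psi(t))\psi'(t)/(2\pi b)$ is a constant multiple of the density of $T$. The constant is $1+O(e^{-c\sigma^2\rho^2})$.
\end{lemma}

We call the path $\psi$ the \emph{inner arc}. The \emph{outer part} consists of $[-\pi,-\rho]$, $[\rho,\pi]$ and the two segments joining $\pm\rho$ to $\psi(\pm\rho)$. Together they form a contour from $-\pi$ to $\pi$. On the outer part, $|\Re\theta|\ge\rho/2$ and $|f(\theta)|\le e^{-c\sigma^2|\theta|^2}$, by \eqref{modulus}.

\begin{proof}
By \eqref{taylor} and the inverse function theorem, there is an analytic function $\phi(t)=t+O(t^2)$ on a disc of fixed radius with $f(\phi(t))=e^{-\sigma^2t^2/2}$. Let $J=\phi'$ and $\bar J=\E J(T)$. Since $T$ is symmetric, $\bar J=1+O(\sigma^{-2})$. Define
\[
 h(t)=\sigma^2e^{\sigma^2t^2/2}\int_{-\rho}^t(\bar J-J(s))\,e^{-\sigma^2s^2/2}\,ds .
\]
As $\bar J-J(s)=O(|s|+\sigma^{-2})$, we have $h(t)=O(1)$ for $t\le0$. The same holds for $t\ge0$, because the integral over $[-\rho,\rho]$ vanishes. Now consider the equation
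\[
 \int_0^yJ(t+s/\sigma^2)\,e^{-ts-s^2/(2\sigma^2)}\,ds=h(t).
\]
The integrand is $1+O(\rho)$ for bounded $s$. By Rouch\'e's theorem there is a unique solution $y(t)$ in a suitable fixed disc, and it is smooth in $t$.

The function $\zeta(t)=t+y(t)/\sigma^2$ satisfies
\[
 \int_{-\rho}^{\zeta(t)}J(s)e^{-\sigma^2s^2/2}\,ds=\bar J\int_{-\rho}^te^{-\sigma^2s^2/2}\,ds .
\]
Differentiating gives $\zeta'=\bar Je^{ty+y^2/(2\sigma^2)}/J(\zeta)=1+O(\rho)$. It also shows that $\psi=\phi\circ\zeta$ satisfies $f(\psi(t))\psi'(t)=\bar Je^{-\sigma^2t^2/2}$. Finally, by Cauchy's theorem,
\[
 2\pi b=\bar J\int_{-\rho}^\rho e^{-\sigma^2t^2/2}\,dt+O(e^{-c\sigma^2\rho^2}).\qedhere
\]
\end{proof}

\subsection{Two inequalities}

The first is a second-order concentration inequality, of the kind studied by G\"otze and Sambale~\cite{GS}.

\begin{lemma}\label{conc}
Let $\cE$ be a bounded complex function of independent variables $T_1,\dots,T_n$. Suppose that $|\E\cE|\le\eps$ and $|\E(\cE\mid T_j)-\E\cE|\le\eps n^{-1/2}$ for all $j$. Suppose also that all mixed second differences of $\cE$ in two distinct variables have modulus at most $\eps/n$. Then $\E\exp(c|\cE|/\eps)\le2$.
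\end{lemma}

\begin{proof}
We may assume that $\cE$ is real. Let $M_1,\dots,M_n$ be its Doob martingale differences. Given $T_j$, the variable $M_j$ has mean $\E(\cE\mid T_j)-\E\cE$, and changing any other variable changes it by at most $\eps/n$. The bounded differences inequality therefore gives $\|M_j\|_p\le C\eps\sqrt{p/n}$ for $p\ge2$. Rio~\cite{Rio} proved that $\|\sum_jM_j\|_p^2\le(p-1)\sum_j\|M_j\|_p^2$ for all martingale differences and $p\ge2$. Hence $\|\cE\|_p\le Cp\eps$, which implies the claim.
\end{proof}

The second describes one column of a 0-1 matrix. The bound on $e_k$ in its proof is in the spirit of Gopalan and Yehudayoff~\cite{GY}.

\begin{lemma}\label{column}
Let $\xi\in\{0,1\}^m$ be a uniformly random vector with $pm$ ones, where $0<p<1$, and let $v=p(1-p)$. For $u\in\mathbb C^m$ define $\alpha,\gamma\ge0$ and $P(u)$ by
\[
 \alpha^2=\frac vm\Bigl|\sum_\ell u_\ell\Bigr|^2,\qquad\gamma^2=\frac vm\sum_\ell|u_\ell|^2,\qquad P(u)=\E\prod_\ell\bigl(1+(\xi_\ell-p)u_\ell\bigr).
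\]
There is an absolute constant $c_1>0$ for which the following hold.
\begin{itemize}\itemsep=0pt
\item[(a)] If $\alpha,\gamma\le c_1$ then $\log P(u)=\frac v{2(m-1)}\bigl(\sum_\ell u_\ell^2-(\sum_\ell u_\ell)^2\bigr)+O(\alpha^3+\gamma^3)$.
\item[(b)] If $\gamma\le c_1$ then $\log|P(u)|\le C\alpha^2+C\gamma^3+\frac vm\sum_\ell(\Re u_\ell)^2$.
\item[(c)] If all $|z_\ell|=1$ and $\varrho:=|\frac1m\sum_\ell z_\ell|\le1-\eta$, then $|\E\prod_\ell z_\ell^{\xi_\ell}|\le e^{-c_\eta mv}$, where $c_\eta>0$ depends only on $\eta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $P(u)=\sum_k\mu_ke_k(u)$ with $\mu_k=\E\prod_{\ell\le k}(\xi_\ell-p)$. In particular $\mu_1=0$ and $\mu_2=-v/(m-1)$. Cauchy's estimate and the inequality $|1+z|\le e^{\Re z+|z|^2/2}$ give
\[
 |e_k(u)|\le t^{-k}\exp\Bigl(t\Bigl|\sum_\ell u_\ell\Bigr|+\frac{t^2}2\sum_\ell|u_\ell|^2\Bigr)\qquad(t>0).
\]
The value of $e_k(\xi-p\one)$ is not random, so it equals $\binom mk\mu_k$. Applying the bound to it with $t^2=k/(mv)$ gives $|\mu_k|\le(ekv/m)^{k/2}$. Applying the bound to $u$ with $t=\sqrt{v/m}\,\min\{k/\alpha,\sqrt k/\gamma\}$ then gives
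\[
 |\mu_ke_k(u)|\le e^{2k}\max\{\alpha/\sqrt k,\gamma\}^k .
\]
This proves (a), and hence (b) when $\alpha\le c_1$. If $\alpha>c_1\ge\gamma$, summing over $k$ gives $|P(u)|\le e^{C\alpha^2}$.

For (c), Cauchy's estimate for $\prod_\ell(1-p+pyz_\ell)$ on $|y|=1$, with Stirling's formula, gives the bound $C\sqrt{mv}\,e^{-mv(1-\varrho)}$. This suffices when $mv$ is large. Otherwise, generate $\xi$ by choosing a random pair $\ell\ne\ell'$, placing $pm-1$ ones elsewhere, and placing the last one at $\ell$ or $\ell'$. This gives the bound $\frac12\E|z_\ell+z_{\ell'}|\le((1+\varrho^2)/2)^{1/2}$.
\end{proof}

\section{Small edges}\label{s:small}

If $\max_jd_j\le m/2$, the estimates for $g$ in the introduction give
\begin{equation}\label{gammasmall}
 \varGamma(\dvec)=(1+O(r/m))\prod_jg(d_j).
\end{equation}

\subsection{Proof of Lemma~\ref{middle}}

Include each $W$ independently with probability $\lambda_W$, and let $D_j$ be the degree of $j$. Every hypergraph with degree sequence $\dvec$ has probability $e^{-\Ent}$, so
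\[
 H_r(\dvec)=\frac{e^{\Ent}}{(2\pi)^n}\int_{[-\pi,\pi]^n}F(\theta)\,d\theta,\qquad F(\theta)=\prod_W\varphi_{\lambda_W}(\theta(W)).
\]
The function $F$ is entire and $2\pi$-periodic in each variable. It is also invariant under adding $2\pi/r$ to every variable.

Put $\sigma_j^2=\varSigma_{jj}$ and $\rho=d^{-0.49}$. By Lemma~\ref{compare}, $\sigma_j^2=d^{1+o(1)}$, and $\varSigma_{jk}\le d^{1+o(1)}/n$ for $j\ne k$. Apply Lemma~\ref{contour} to $D_j$ to obtain $f_j,b_j,\psi_j$ and $T_j$, and take the $T_j$ independent. The errors $e^{-c\sigma_j^2\rho^2}$ are at most $e^{-d^{0.01}}$, which is smaller than every power of $1/(nd)$. We will prove that
\begin{equation}\label{goal}
 (2\pi)^{-n}\int F=\bigl(1+O(d^{-0.03})\bigr)\,r\,|\varSigma|^{-1/2}\prod_j\sigma_jb_j .
\end{equation}
By Hadamard's inequality, the right side is at least $d^{-n}$.

\medskip\noindent\emph{Step 1: localisation.}
If all $\Im\theta_j=O(\rho^2)$, then \eqref{modulus} and Lemma~\ref{compare}(c) give
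\[
 |F(\theta)|\le\exp\bigl(n-d^{1-o(1)}\dist(\Re\theta)\bigr).
\]
So points with $\dist(\Re\theta)\ge\frac12nd^{-0.995}$ contribute $O(\exp(-nd^{0.004}))$, and can be discarded.

Let $\Omega$ be the set of real points with at most $n/3$ coordinates outside $[-\rho,\rho]$. Its $r$ translates by multiples of $(2\pi/r)\one$ are disjoint modulo $2\pi$, and every other point has $\dist(\theta)\ge n\rho^2/3$. So it suffices to evaluate $r\int_\Omega F$.

The set $\Omega$ is a union of product sets. In each of them, replace every factor $[-\rho,\rho]$ by the corresponding inner arc and its two connecting segments. By Cauchy's theorem the integral does not change. At least $2n/3$ coordinates still have modulus at most $2\rho$, so we may discard any points of the new domain that violate
\begin{equation}\label{ltwo}
 \sum_j|\theta_j|^2\le nd^{-0.995}.
\end{equation}

\noindent\emph{Step 2: coordinates on the outer parts.}
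Let $\theta$ satisfy \eqref{ltwo}, and let $S\ne\emptyset$ be the set of $j$ for which $\theta_j$ is on the outer part. Form $\theta'$ by replacing each such $\theta_j$ by any $\psi_j(t_j)$ with $|t_j|\le d^{-1/2}$. Only the factors of $F$ with $W\cap S\ne\emptyset$ change. For these, \eqref{taylor} and \eqref{modulus} give
\[
 \log\biggl|\frac{\varphi_{\lambda_W}(\theta(W))}{\varphi_{\lambda_W}(\theta'(W))}\biggr|\le w_W\bigl(-c\,|\Re\theta(W)|_{2\pi}^2+Cr^2\rho^4+C|\theta'(W)|^2\bigr).
\]
We also have
\[
 |\Re\theta(W)|_{2\pi}^2\ge\frac1r\sum_{j\in W\cap S}\Bigl(\frac{\rho^2}8-r\sum_{k\in W\setminus\{j\}}|\theta_k|^2\Bigr).
\]
By \eqref{ltwo}, for $j\in S$, both $\sum_{k\ne j}\varSigma_{jk}|\theta_k|^2$ and $\sum_{W\ni j}w_W|\theta'(W)|^2$ are at most $d^{0.005+o(1)}$. On the other hand, $\sigma_j^2\rho^2/r=d^{0.02+o(1)}$. Hence $|F(\theta)|\le e^{-d^{0.015}|S|}\,|F(\theta')|$.

Average over the $t_j$ and sum over $S$. All these points together contribute at most $e^{-d^{0.01}}$ times the integral of $|F|$ over the product of the inner arcs.

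\medskip\noindent\emph{Step 3: the inner arcs.}
Write $L_W=\log\varphi_{\lambda_W}$. On the inner arcs, $F(\theta)=e^{\cI(\theta)}\prod_jf_j(\theta_j)$, where
\[
 \cI(\theta)=\sum_W\Bigl(L_W(\theta(W))-\sum_{j\in W}L_W(\theta_j)\Bigr).
\]
Let $Q(t)=-\sum_{j<k}\varSigma_{jk}t_jt_k$ and $\cE(t)=\cI(\psi_1(t_1),\dots,\psi_n(t_n))-Q(t)$, and evaluate both at $T=(T_1,\dots,T_n)$. By Lemma~\ref{contour}, the integral of $(2\pi)^{-n}F$ over the inner arcs is $\E e^{Q+\cE}\prod_jb_j$, up to a factor $1+O(ne^{-d^{0.01}})$. The integral of its modulus is at most $2\,\E e^{Q+\Re\cE}\prod_jb_j$. In Step~4 we show that
\begin{equation}\label{subexp}
 \E\exp\bigl(cd^{0.06}|\cE|\bigr)=O(1).
\end{equation}

Let $R=(\varSigma_{jk}/\sigma_j\sigma_k)$ be the correlation matrix, and let $2\tau$ be its least eigenvalue. Lemma~\ref{compare}(c), applied to small $\theta$, gives $\tau\ge d^{-o(1)}$. Each coordinate of an $N(0,\varSigma^{-1})$ vector thus has variance at most $d^{-1+o(1)}$. The truncation of the $T_j$ therefore has little effect, and
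\[
 \E e^Q=\bigl(1+O(ne^{-d^{0.01}})\bigr)|R|^{-1/2}\ge\tfrac12 .
\]
The eigenvalues $\nu_k$ of $(1+\tau)(R-I)$ satisfy $\sum\nu_k=0$, $\sum\nu_k^2\le d^{o(1)}$ and $1+\nu_k\ge\tau$. Since $\log(1+\nu_k)\ge\nu_k-\nu_k^2/\tau$, we obtain $\E e^{(1+\tau)Q}\le\exp(d^{o(1)})$.

By H\"older's inequality and \eqref{subexp}, the event $|\cE|>d^{-0.03}$ contributes at most $\exp(d^{o(1)}-c\tau d^{0.03})$ to $\E e^{Q+|\cE|}$. So $\E e^{Q+\cE}$ and $\E e^{Q+\Re\cE}$ both equal $(1+O(d^{-0.03}))|R|^{-1/2}$. This proves \eqref{goal}.

\medskip\noindent\emph{Step 4: proof of \eqref{subexp}.}
We use Lemma~\ref{conc} with $\eps=d^{-0.06}$. By \eqref{taylor} and Cauchy's estimates,
\[
 |\partial_j\cE|\le d^{1+o(1)}\rho^2,\qquad|\partial_j\partial_k\cE|\le d^{1+o(1)}\rho/n\quad(j\ne k).
\]
So first differences of $\cE$ are at most $d^{-0.47+o(1)}$, and mixed second differences are at most $d^{-0.47+o(1)}/n$.

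Suppose that $d\ge n^{5/4}$. Then the first differences are below $\eps n^{-1/2}$, and it remains to bound $\E\cE$. Up to an error $nd^{1+o(1)}\rho^4$, the function $\cI(\psi(T))$ equals $Q(\psi(T))$ plus a cubic form in $T$. The cubic form and $Q(T)$ have mean zero, and $\E\psi_j(T_j)=O(\rho^2)$. Hence $|\E\cE|\le nd^{1+o(1)}\rho^4\le\eps$, as required.

Now suppose that $d<n^{5/4}$, so that $\bar\lambda=d^{1+o(1)}n^{-2}=o(1)$. We have
\begin{equation}\label{poisson}
 L_W(x)=\lambda_W(e^{ix}-1-ix)+\tfrac12\lambda_W^2x^2+O(\lambda_W^2|x|^3).
\end{equation}
With $x_j=e^{i\psi_j(t_j)}-1$, it follows that $\cE$ differs from
\[
 \cE_1=\sum_W\lambda_W\Bigl(\prod_{j\in W}(1+x_j)-1-\sum_{j\in W}x_j+\sum_{\{j,k\}\subset W}t_jt_k\Bigr)
\]
by $O(\bar\lambda mr^3\rho^3)\le\eps$. The mixed second differences of $\cE_1$ satisfy the same bound as those of $\cE$.

By \eqref{poisson}, $f_j'/f_j=id_jx_j+O(d_j\bar\lambda\rho)$ on the inner arc. The integral of $f_j'$ along that arc is $O(e^{-d^{0.01}})$. Hence Lemma~\ref{contour} gives $\E x_j=O(\bar\lambda\rho)$. By independence,
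\[
 \E\cE_1=O(mr^2\bar\lambda^2\rho^2),\qquad\E(\cE_1\mid T_j)-\E\cE_1=O(d_jr\bar\lambda\rho^2).
\]
These are at most $d^{2.02+o(1)}n^{-3}\le\eps$ and $d^{1.02+o(1)}n^{-2}\le\eps n^{-1/2}$, respectively. So Lemma~\ref{conc} applies to $\cE_1$, and \eqref{subexp} follows.

\medskip\noindent\emph{Step 5: the correction factor.}
By \eqref{goal}, it remains to compare $\prod_j\sqrt{2\pi}\,\sigma_jb_j$ with $\varGamma(\dvec)$. If $d\ge n^{5/4}$, both are $1+O(nd^{-1+o(1)})$, by Lemmas~\ref{compare} and~\ref{contour}.

If $d<n^{5/4}$, put $s_j=d_j-\sigma_j^2\le\bar\lambda d_j$. For real $|\theta|\le\rho$, \eqref{poisson} gives
\[
 f_j(\theta)=e^{d_j(e^{i\theta}-1-i\theta)}\bigl(1+\tfrac12s_j\theta^2+O(s_j|\theta|^3+s_j^2\theta^4)\bigr).
\]
The first factor is the centred Poisson characteristic function. Integrating,
\[
 b_j=\frac{g(d_j)}{\sqrt{2\pi d_j}}\Bigl(1+\frac{s_j}{2d_j}+O\bigl(\bar\lambda d_j^{-1/2}+\bar\lambda^2\bigr)\Bigr).
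\]
Since $\sigma_j=d_j^{1/2}(1-s_j/(2d_j)+O(\bar\lambda^2))$, we get $\sqrt{2\pi}\,\sigma_jb_j=g(d_j)(1+O(n^{-11/8+o(1)}))$. Now \eqref{gammasmall} completes the proof.\qed

\subsection{Proof of Lemma~\ref{sparse}}

Let $M=rm$. Blinovsky and Greenhill~\cite[Corollary~2.3]{BG} proved that if $r\ge3$, $M\to\infty$ and $r^4d_{\max}^3=o(M)$, then
\begin{equation}\label{BGformula}
 H_r(\dvec)=\frac{M!}{m!\,(r!)^m\prod_jd_j!}\exp\Bigl(-\frac{r-1}{2M}\sum_jd_j(d_j-1)+O\Bigl(\frac{r^4d_{\max}^3}M\Bigr)\Bigr).
\end{equation}
In our range the error is $O(n^{-1/5+o(1)})$, so we only need to evaluate $G_r(\dvec)$. Write $\tilde O(x)$ for $O(xn^{o(1)})$, and note that $\bar\lambda=\tilde O(n^{-8/5})$.

Let $y_j=e^{\beta_j^*}$ and $Y=\sum_jy_j$, so that $y_j\le KY/n$. For any set $U$ of at most two vertices,
\[
 \sum_{W\supseteq U}\lambda_W=\bigl(1+\tilde O(n^{-1})\bigr)\frac{Y^{r-|U|}}{(r-|U|)!}\prod_{j\in U}y_j .
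\]
Put $x_j=d_j/M$ and $\beta^0_j=\log x_j+\frac1r\log(r!\,m)$. It follows that $\beta^0_j-\beta_j^*=\tilde O(n^{-1})$, and that $\varSigma_{jk}=(1+\tilde O(n^{-1}))(r-1)d_jd_k/M$ for $j\ne k$.

Since $\beta^*$ is a critical point, $\Psi(\beta^0)-\Psi(\beta^*)=\tilde O(m/n^2)$. Bonferroni's inequalities give $r!\,e_r(x)=1-\binom r2\sum_jx_j^2+\tilde O(n^{-2})$. Also $\sum_We^{2\beta^0(W)}=O(m\bar\lambda)=\tilde O(n^{-1/5})$. Therefore
\[
 \Ent=m-\frac{r-1}{2M}\sum_jd_j^2-m\log(r!\,m)-\sum_jd_j\log x_j+\tilde O(n^{-1/5}).
\]

Next, let $s=(\sqrt{x_j})_j$. Then $(\varSigma_{jk}/\sqrt{d_jd_k})=I+(r-1)ss\trans+E$, where $E_{jj}=-(r-1)x_j+O(\bar\lambda)$ and $E_{jk}=\tilde O(n^{-2})$. Thus $\|E\|_F=\tilde O(n^{-1/2})$ and $\tr E=-(r-1)+\tilde O(n^{-3/5})$. The matrix $I+(r-1)ss\trans$ has determinant $r$ and inverse $I-\frac{r-1}rss\trans$. So
\[
 |\varSigma|=\bigl(1+\tilde O(n^{-1/2})\bigr)\,re^{-(r-1)}\prod_jd_j .
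\]
These two estimates and \eqref{gammasmall} show that $\varGamma(\dvec)G_r(\dvec)$ agrees with \eqref{BGformula}, once Stirling's formula is applied to $M!$ and $m!$.\qed

\section{Large edges}\label{s:large}

In this section we prove Theorem~\ref{large}. Let $N$ be the number of $m\times n$ 0-1 matrices with all row sums equal to $r$ and column sums $d_1,\dots,d_n$. We first find $N$.

We will choose absolute constants in this order: a large $\kappa$, a small $\delta$, and a large $C_0$. The constants $c,C$ and those in $O(\cdot)$ do not depend on $\delta$. Call a quantity \emph{negligible} if it is $O(e^{-c'V})$ for some $c'>0$ depending only on $\delta$. Note that $v_j\ge1/(2m)$, so $n\le2mV$. Since $V\ge C_0\log m$, fixed powers of $m$, $n$ and $V$ can be absorbed into negligible quantities.

\subsection{The transposed integral}

The vector $p=(p_j)$ lies in the relative interior of the convex hull of the $\one_W$. So $e_r(x)/\prod_jx_j^{p_j}$ attains its minimum at some positive vector $x$. At this point the measure $\mu(W)=\prod_{j\in W}x_j/e_r(x)$ has marginals $p_j$; it is the rejective sampling measure of H\'ajek~\cite{Hajek}. Scale $x$ so that the numbers $a_j=x_j/(1+x_j)$ have sum $r$. Then $\mu$ is the law of independent Bernoulli$(a_j)$ variables, conditioned on their sum $X$ being $r$.

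Let $\sigma^2$ be the variance of $X$, and let $b=\mathbb P(X=r)$. The mean of $X$ is an integer, so it is a mode~\cite{Darroch}, and Chebyshev's inequality gives $b\ge c/(1+\sigma)$. Also $v_j\le\min\{a_j,1-a_j\}/b$, so $V\le2\sigma^2/b$. Thus $\sigma$ is large, and we may apply Lemma~\ref{contour} to $X$ with $\rho=\delta$. Here
\[
 f(\theta)=e^{-ir\theta}\prod_jA_j(\theta),\qquad A_j(\theta)=1-a_j+a_je^{i\theta}.
\]
Define $\tilde f(\theta)=|e^{-ir\theta}|\prod_j\max\{|A_j(\theta)|,\frac12\}$. This equals $|f|$ for $|\theta|\le c$. For real $\theta$, both $|A_j|$ and $\frac12$ are at most $e^{-a_j(1-a_j)(1-\cos\theta)}$. Hence $\tilde f\le e^{-c\sigma^2|\theta|^2}$ on the outer part.

Write $\langle k\rangle=(2\pi b)^{-1}\int_{-\pi}^\pi fk\,d\theta$. For each function $k$ used below, $fk$ is entire and is $O(\tilde f)$ on the contour. So $\langle k\rangle=\E k(\psi(T))+O(e^{-c\delta^2\sigma^2})$.

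Let $y_j=a_je^{i\theta}/A_j$. Then $\langle y_j\rangle=p_j$, and $\langle y_jy_k\rangle=\mu(j,k\in W)$ for $j\ne k$. Since $y_j-a_j=a_j(1-a_j)(e^{i\theta}-1)/A_j$, we obtain $p_j-a_j=O(a_j(1-a_j)/\sigma^2)$. Hence $v_j=(1+O(\sigma^{-2}))a_j(1-a_j)$ and $V=\sigma^2+O(1)$. The functions $u_j=(y_j-p_j)/v_j$ therefore satisfy
\begin{equation}\label{uj}
 \langle u_j\rangle=0,\qquad u_j(\theta)=i\theta+O(|\theta|^2+V^{-1})\quad(|\theta|\le c),
\end{equation}
and $B_j:=A_ju_j$ is entire and is $O(1)$ on the contour.

We record two consequences. The covariance matrix $\cL$ of $\one_W$ under $\mu$ has
\begin{equation}\label{cov}
 \cL_{jj}=v_j,\qquad\cL_{jk}=v_jv_k\langle u_ju_k\rangle=-\frac{v_jv_k}V\bigl(1+O(V^{-1/2})\bigr)\quad(j\ne k).
\end{equation}
Also
\begin{equation}\label{atom}
 \max_W\mu(W)\le b^{-1}\prod_j\max\{a_j,1-a_j\}\le e^{-V/2}.
\end{equation}

Let $P_j$ be the polynomial of Lemma~\ref{column} with $p=p_j$, evaluated at $(u_j(\theta_1),\dots,u_j(\theta_m))$, and put $z_\ell=e^{i\theta_\ell}$. The factor $1+(\xi_\ell-p_j)u_j$ equals $y_j/p_j$ if $\xi_\ell=1$, and $(1-y_j)/q_j$ otherwise. So
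\[
 P_j=\frac{x_j^{d_j}\,e_{d_j}(z)}{\binom m{d_j}p_j^{d_j}q_j^{m-d_j}\prod_\ell(1+x_jz_\ell)}.
\]
Now $N$ is the coefficient of $\prod_\ell z_\ell^r$ in $\prod_je_{d_j}(z)$, and $e^{-ir\theta}\prod_j(1+x_je^{i\theta})=e_r(x)f(\theta)/b$. Hence
\begin{equation}\label{NZ}
 N=Z\int_{[-\pi,\pi]^m}\varPhi(\theta)\,d\theta,\qquad\varPhi(\theta)=\prod_{\ell=1}^m\frac{f(\theta_\ell)}{2\pi b}\prod_{j=1}^nP_j,
\end{equation}
where
\[
 Z=e_r(x)^m\prod_j\binom m{d_j}p_j^{d_j}q_j^{m-d_j}x_j^{-d_j}.
\]
The number $Z$ is the Bethe approximation to $N$, and \eqref{NZ} is an integral form of the loop expansion of Chertkov and Chernyak~\cite{CC}. The next two subsections prove that
\begin{equation}\label{matrix}
 \int\varPhi=\bigl(1+O(V^{-1/2})\bigr)\sqrt{2\pi mV}\,\Bigl(1-\frac1m\Bigr)^{(m-1)/2}.
\end{equation}
For constant column sums, the last factor appears in the work of Canfield and McKay~\cite{CM}.

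\subsection{Removing the symmetry}

The function $\varPhi$ is entire, and is invariant under adding the same number to every $\theta_\ell$. We remove this symmetry by the device of Faddeev and Popov~\cite{FP}. Let $\mc=\frac1m\sum_\ell\cos\theta_\ell$ and $\ms=\frac1m\sum_\ell\sin\theta_\ell$, and put $s_0=\langle\sin\theta\rangle=O(V^{-1})$. Define
\[
 \chi(\theta)=\sqrt{\kappa mV/\pi}\;\mc\,\exp\bigl(-\kappa mV(\ms-s_0)^2\bigr).
\]
Let $\Omega$ be the set of real points with at most $\delta^2m$ coordinates outside $[-\delta,\delta]$. We claim that, up to a negligible error,
\begin{equation}\label{gauge}
 \int\varPhi=2\pi\int_\Omega\varPhi\chi .
\end{equation}

Let $\theta$ be real, and put $\varrho=|\mc+i\ms|$ and $\eta=\delta^4/6$. By \eqref{uj} and Lemma~\ref{column}(b), $|\varPhi(\theta)|\le|\varPhi(0)|\le(C\sigma)^m$. If $\varrho\le1-\eta$, Lemma~\ref{column}(c) improves this by the factor $e^{-c_\eta mV}$. As $|\chi|\le C\sqrt{mV}e^{Cm/V}$, such points make a negligible contribution to the integrals of both $\varPhi$ and $\varPhi\chi$.

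Now let $\varrho>1-\eta$. The integral of $\chi(\theta+t\one)$ over those $t\in[0,2\pi]$ for which $\mc>0$ is
\[
 \sqrt{\kappa mV/\pi}\int_{-\varrho}^{\varrho}e^{-\kappa mV(s-s_0)^2}\,ds=1+O(e^{-cmV}).
\]
Thus $\int\varPhi=2\pi\int_{\mc>0}\varPhi\chi$, up to a negligible error. We have $\mc>0$ on $\Omega$, and $\mc\le1-2\eta$ outside $\Omega$. If $\varrho>1-\eta$ and $0<\mc\le1-2\eta$, then $\ms^2\ge\eta$, and so $|\chi|\le e^{-\eta mV/2}$ provided $\kappa\ge1$. This proves \eqref{gauge}.

\subsection{Evaluating the integral}

Deform $\Omega$ as in Step~1 of Section~\ref{s:small}. Every point of the new domain satisfies
\begin{equation}\label{smallnorm}
 \sum_\ell|\theta_\ell|^2=O(\delta^2m).
\end{equation}
Define $\eta_0(t)=\sin\psi(t)-s_0-t$, and $\eta_j(t)=u_j(\psi(t))-it$ for $j\in[n]$. Each of these is $O(t^2+V^{-1})$, and each $\E\eta_j(T)$ is negligible.

For a point of the domain, let $S$ be the set of $\ell$ with $\theta_\ell$ on the outer part, and write $\theta_\ell=\psi(t_\ell)$ for $\ell\notin S$. Put
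\begin{gather*}
 R_j=\frac Vm\Bigl|\sum_{\ell\notin S}\eta_j(t_\ell)\Bigr|^2\quad(0\le j\le n),\qquad Y=V\sum_{\ell\in S}|\theta_\ell|^2,\\
 R=R_0+\sum_{j=1}^n\frac{v_j}VR_j+\frac{\delta V}m\sum_{\ell\notin S}t_\ell^2 .
\end{gather*}

\begin{lemma}\label{majorant}
For a suitable $\kappa\ge1$ and all sufficiently small $\delta$,
\[
 |\varPhi\chi|\le C\sqrt{mV}\,e^{C(R+\delta Y)}\prod_\ell\frac{\tilde f(\theta_\ell)}{2\pi b}.
\]
\end{lemma}

\begin{proof}
We have
\[
 P_j\prod_\ell A_j(\theta_\ell)=\E\prod_\ell\bigl(A_j(\theta_\ell)+(\xi_\ell-p_j)B_j(\theta_\ell)\bigr).
\]
Keep the $B_j(\theta_\ell)$ fixed. By the maximum principle, we can replace each $A_j(\theta_\ell)$ of modulus less than $\frac12$ by a number of modulus $\frac12$ without decreasing the modulus of the right side. This happens only when $|\theta_\ell|\ge c$. So $|\varPhi|$ is at most $\prod_\ell(\tilde f(\theta_\ell)/2\pi b)\prod_j|P_j|$, where $P_j$ is now evaluated at numbers
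\[
 u_{j\ell}=i\sin\theta_\ell+O(|\theta_\ell|^2+V^{-1})
\]
that equal $u_j(\theta_\ell)$ for $\ell\notin S$. Let $\alpha_j,\gamma_j$ be the corresponding quantities in Lemma~\ref{column}.

By \eqref{smallnorm}, $\gamma_j=O(\delta)$ and $\frac Vm(Y/V)^2=O(\delta^2Y)$. Also $\Re u_{j\ell}=O(|\theta_\ell|^2+V^{-1})$. These bounds give
\[
 \sum_j\Bigl(\gamma_j^3+\frac{v_j}m\sum_\ell(\Re u_{j\ell})^2\Bigr)=O(1+R+\delta Y).
\]
Furthermore,
\begin{align*}
 \sum_\ell u_{j\ell}&=im(\ms-s_0)+\sum_{\ell\notin S}\bigl(\eta_j(t_\ell)-i\eta_0(t_\ell)\bigr)+O(Y/V),\\
 m\Im(\ms-s_0)&=\Im\sum_{\ell\notin S}\eta_0(t_\ell)+O(Y/V).
\end{align*}
The first equation and Lemma~\ref{column}(b) give
\[
 \sum_j\log|P_j|\le C_1mV|\ms-s_0|^2+O(1+R+\delta Y)
\]
for an absolute constant $C_1\ge1$. Take $\kappa=C_1$. Since $\Re(z^2)=|z|^2-2(\Im z)^2$, the second equation gives
\[
 |\chi|\le C\sqrt{mV}\exp\bigl(-C_1mV|\ms-s_0|^2+O(R+\delta Y)\bigr).
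\]
Multiplying these bounds proves the lemma.
\end{proof}

Let the $t_\ell$ be independent copies $T_\ell$ of $T$. Each $\eta_j(T)$ is $O(\delta|T|+V^{-1})$, so it is subgaussian with norm $O(\delta V^{-1/2})$. As its mean is negligible, $\E e^{cR_j/\delta^2}=O(1)$. By convexity and the Cauchy--Schwarz inequality, we can choose $\delta$ so that
\begin{equation}\label{expR}
 \E e^{2CR}=O(1)
\end{equation}
uniformly in $S$, with $C$ as in Lemma~\ref{majorant}. We also take $\delta$ small enough that the integral of $\tilde f(\theta)e^{C\delta V|\theta|^2}/b$ over the outer part is negligible. Summing over $S$ then shows that the points with $S\ne\emptyset$ make a negligible contribution.

By Lemma~\ref{contour}, the contribution of $S=\emptyset$ is, up to a negligible error,
\begin{equation}\label{innerterm}
 \sqrt{\kappa mV/\pi}\;\E\varPi,\qquad\text{where }\varPi=\mc\,e^{-\kappa mV(\ms-s_0)^2}\prod_jP_j .
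\end{equation}
Lemma~\ref{majorant} and \eqref{expR} give $\|\varPi\|_2=O(1)$. Define
\[
 X_0=\frac V{2(m-1)}\Bigl(\Bigl(\sum_\ell T_\ell\Bigr)^2-\sum_\ell T_\ell^2\Bigr)-\frac{\kappa V}m\Bigl(\sum_\ell T_\ell\Bigr)^2\le0 .
\]
For each fixed $k$, the Marcinkiewicz--Zygmund inequality gives
\[
 \Bigl\|\sum_\ell T_\ell\Bigr\|_k=O\bigl(\sqrt{m/V}\,\bigr),\qquad\Bigl\|\sum_\ell\eta_j(T_\ell)\Bigr\|_k=O\bigl(\sqrt m/V\bigr).
\]
Hence $\|\alpha_j\|_k$ and $\|\gamma_j\|_k$ are $O(\sqrt{v_j/V})$. By Markov's inequality for fourth moments, the event that all $\alpha_j,\gamma_j\le c_1$ fails with probability $O(\sum_jv_j^2/V^2)=O(V^{-1})$.

On that event, Lemma~\ref{column}(a) gives $\varPi=e^{X_0+\Delta}$. Set $\Delta=0$ elsewhere. The same moment bounds give
\[
 \|\Delta\|_2=O\Bigl(V^{-1/2}+\sum_j(v_j/V)^{3/2}\Bigr)=O(V^{-1/2}).
\]
On the event we also have $|\varPi-e^{X_0}|\le|\Delta|\max\{|\varPi|,1\}$. Applying the Cauchy--Schwarz inequality on the event and on its complement shows that $\E\varPi=\E e^{X_0}+O(V^{-1/2})$.

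Removing the truncation of the $T_\ell$ changes $\E e^{X_0}$ negligibly. Splitting off the direction $\one$ and using $V/\sigma^2=1+O(V^{-1})$, we find
\[
 \E e^{X_0}=\bigl(1+O(V^{-1})\bigr)(2\kappa)^{-1/2}\Bigl(1+\frac1{m-1}\Bigr)^{-(m-1)/2}.
\]
With \eqref{gauge} and \eqref{innerterm}, this proves \eqref{matrix}.

\subsection{From matrices to hypergraphs}

Regard the rows of a matrix as sets $W_1,\dots,W_m$, and let $N_t$ count the matrices with $|W_1\setminus W_2|=t$. For every matrix, the average of $|W_1\setminus W_\ell|$ over $\ell$ is
\[
 \frac12\Bigl(\sum_{j\in W_1}q_j+\sum_{j\notin W_1}p_j\Bigr)\ge\frac V2 .
\]
Let $t+1\le V/8$, and take a matrix counted by $N_t$. Choose $\ell$, then $j\in(W_1\cap W_2)\setminus W_\ell$ and $k\in W_\ell\setminus(W_1\cup W_2)$. Exchange $j$ and $k$ between $W_1$ and $W_\ell$. The result is counted by $N_{t+1}$.

By convexity there are at least $m(V/2-t)^2$ choices, and each result arises in at most $m(t+1)^2$ ways. So $N_t\le N_{t+1}/9$, and $N_0/N$ is negligible. Almost all the matrices therefore have distinct rows, and \eqref{NZ} and \eqref{matrix} give
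\begin{equation}\label{explicit}
 H_r(\dvec)=\bigl(1+O(V^{-1/2})\bigr)\frac Z{m!}\sqrt{2\pi mV}\,\Bigl(1-\frac1m\Bigr)^{(m-1)/2}.
\end{equation}

It remains to compare this with $\varGamma(\dvec)G_r(\dvec)$. By \eqref{atom}, the numbers $\lambda^0_W=m\mu(W)$ lie in $(0,1)$. They satisfy $\sum_{W\ni j}\lambda_W^0=d_j$, so
\[
 \Psi(\beta)=\sum_W\bigl(\log(1+e^{\beta(W)})-\lambda^0_W\beta(W)\bigr).
\]
This tends to infinity with $\beta$, so $\beta^*$ exists. Each term is at least the entropy of a Bernoulli$(\lambda_W^0)$ variable.

Put $\Ent_0=m-\sum_W\lambda_W^0\log\lambda_W^0$. Since $\log\lambda^0_W$ is an affine function of $\one_W$, we have $\sum_W\lambda_W\log\lambda_W^0=\sum_W\lambda_W^0\log\lambda_W^0$. Using $y-y^2\le-(1-y)\log(1-y)\le y-y^2/2$, we deduce that
\[
 \Ent_0-\sum_W(\lambda_W^0)^2\le\Ent\le\Ent_0-\sum_W\lambda_W\log\frac{\lambda_W}{\lambda_W^0}-\frac12\sum_W\lambda_W^2 .
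\]
By \eqref{atom} and Pinsker's inequality, each of $\Ent-\Ent_0$, $\sum_W\lambda_W^2$ and $\sum_W|\lambda_W-\lambda_W^0|$ is negligible. So the entries of $\varSigma-m\varSigma_0$ are negligible, where $\varSigma_0=\cL+pp\trans$. Note also that
\[
 e^{\Ent_0}=(e/m)^m\,e_r(x)^m\prod_jx_j^{-d_j}.
\]

Let $v=(v_j)$. By \eqref{cov}, dividing the $(j,k)$ entry of $\cL+vv\trans/V$ by $\sqrt{v_jv_k}$ gives a matrix $I+E$ with $\tr E=1$ and $\|E\|_F^2=O(V^{-1})$. Hence $|\cL+vv\trans/V|=(e+O(V^{-1}))\prod_jv_j$. Since $\cL\one=0$, the determinant $|\cL+yy\trans|$ is a fixed multiple of $(\sum_jy_j)^2$. Taking $y=v/\sqrt V$ and $y=p$ gives
\[
 |\varSigma_0|=\bigl(1+O(V^{-1})\bigr)\frac{e\,r^2}V\prod_jv_j .
\]
If $y=y'+t\one$ with $v\trans y'=0$, then $y\trans\varSigma_0y\ge{y'}\trans y'/(4m)+(p\trans y'+rt)^2$. So the least eigenvalue of $\varSigma_0$ is at least $c/(mn)$, and $|\varSigma|=m^n|\varSigma_0|$ up to a negligible relative error. Therefore
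\[
 G_r(\dvec)=\bigl(1+O(V^{-1})\bigr)\,e^{\Ent_0}\sqrt{V/e}\,\prod_j(2\pi mv_j)^{-1/2}.
\]
Finally,
\[
 \binom m{d_j}p_j^{d_j}q_j^{m-d_j}=\frac{g(d_j)g(m-d_j)}{g(m)\sqrt{2\pi mv_j}},\qquad\frac{\sqrt{2\pi m}}{m!}=g(m)\Bigl(\frac em\Bigr)^m .
\]
Substituting these into \eqref{explicit} proves Theorem~\ref{large}.\qed

\section{The $\beta$-system}\label{s:beta}

\subsection{Proof of Lemma~\ref{exist}}

Since $0<m<\binom nr$, the function $\Psi$ attains a minimum on the set where $\max_j\beta_j-\min_j\beta_j\le\log K_0$. Let $\beta$ be the minimiser, and in this proof define $\lambda_W$ using $\beta$. Put $\hat d_j=\sum_{W\ni j}\lambda_W$. It suffices to show that the constraint is not tight at $\beta$.

Varying $\beta$ in the direction $\one$ gives $\sum_W\lambda_W=m$. Comparing $W$ with the sets that differ from it in $t$ vertices gives $m\ge\lambda_W\sum_t\binom rt\binom{n-r}tK_0^{-t}$. So $\lambda_W\le\frac12$, and hence $\frac12e^{\beta(W)}\le\lambda_W\le e^{\beta(W)}$.

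Suppose that $\beta_j-\beta_k=\log K_0$. We may decrease $\beta_j$ or increase $\beta_k$, so $\hat d_j\le d_j$ and $\hat d_k\ge d_k$. Let $A,B,X,Y$ be the sums of $\lambda_W$ over the sets containing, respectively, $j$ but not $k$, $k$ but not $j$, both, and neither. Then $A\ge K_0B/2$. Newton's inequality $e_{r-2}e_r\le e_{r-1}^2$, in the variables $e^{\beta_\ell}$ with $\ell\ne j,k$, gives $XY\le4AB$. Therefore
\[
 \frac{K_0}{11}\ge\frac{\hat d_j(m-\hat d_k)}{\hat d_k(m-\hat d_j)}=\frac{(A+X)(A+Y)}{(B+X)(B+Y)}\ge\frac{A(A+X+Y)}{5B(A+X+Y)}\ge\frac{K_0}{10},
\]
a contradiction.\qed

\subsection{Proof of Theorem~\ref{sharp}}

In this proof, constants may depend on $r$.

\medskip\noindent\emph{Labels.}
Fix $s$ with $(2s+3)^r<2^{s-1}$. There is an odd $x\in(0,2^s)$ whose inverse modulo $2^s$ is not congruent to a sum of $r$ terms from $\{0,\pm1,\pm2,\pm4,\dots,\pm2^s\}$. Let
\[
 \mathcal A=\{\pm2^tx:0\le t\le s\}\cup\{2^st:|t|\le x\}.
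\]
The elements of $\mathcal A$ have greatest common divisor $1$. Reducing modulo $2^s$ shows that no sum of $r$ of them equals $\pm1$.

Suppose that $\gamma:\mathcal A\to\Reals$ sums to zero on every $r$-tuple from $\mathcal A$ with sum zero. Then $\gamma(0)=0$, $\gamma$ is odd, and $\gamma(a+a')=\gamma(a)+\gamma(a')$ whenever $a,a',a+a'\in\mathcal A$. In particular $2^s\gamma(x)=\gamma(2^sx)=x\gamma(2^s)$, so $\gamma(a)$ is proportional to $a$.

\medskip\noindent\emph{The degree sequence.}
Let $k$ be a large multiple of $2\cdot r!$. Give each vertex $j$ a label $a_j\in\mathcal A$, using the label $0$ exactly $k+1$ times and each other label $k$ times. Let $\mathcal Z$ be the family of sets $W$ with $a(W)=0$, and put
\[
 \dvec^0=\sum_{a(W)>0}\one_W+\frac12\sum_{W\in\mathcal Z}\one_W .
\]
The number of sets in $\mathcal Z$ through a given vertex is a sum of products of binomial coefficients. Each product contains an even factor $\binom kt$ with $1\le t\le r$. So $\dvec^0$ is an integer vector, and by symmetry its sum is $\frac r2\binom nr$.

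Choose $\dvec=\dvec^0+z$, where $z$ is an integer vector with $\sum_j|z_j|=O(1)$ and $\sum_ja_jz_j=-1$. By adjusting $z$ at a vertex with label $0$, we can make $m$ an integer at most $\frac12\binom nr$. A hypergraph $H$ with degree sequence $\dvec$ would satisfy
\[
 1=\sum_ja_j(d_j^0-d_j)=\sum_{W\notin H,\ a(W)>0}a(W)+\sum_{W\in H,\ a(W)<0}|a(W)|.
\]
Every term on the right is at least $2$, so $H_r(\dvec)=0$.

\medskip\noindent\emph{The solution of \eqref{system}.}
Fix a vertex $j_0$ with nonzero label. Write $\beta=ta+\gamma$ with $\gamma_{j_0}=0$, and put $\gamma_{\max}=\max_j|\gamma_j|$. Then $\Psi_0(\beta):=\Psi(\beta)-|\mathcal Z|\log2$ equals
\[
 \sum_{W\in\mathcal Z}\log\cosh\frac{\gamma(W)}2+\sum_{W\notin\mathcal Z}\log\bigl(1+e^{-\beta(W)\operatorname{sgn}a(W)}\bigr)+t-\sum_j\gamma_jz_j .
\]

Choose $j$ with $|\gamma_j|=\gamma_{\max}$. Let $U$ consist of $j$, $j_0$ and $r+1$ further vertices of each label. If $\gamma(W)=0$ for all $W\in\mathcal Z$ inside $U$, then on $U$ the value of $\gamma$ depends only on the label. It is then proportional to the label, and so is zero. As $U$ has bounded size, linear algebra shows that in general some $W\in\mathcal Z$ inside $U$ has $|\gamma(W)|\ge c\gamma_{\max}$.

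There are at least $cn$ choices of $U$ whose further vertices are disjoint. Since $r\ge3$, they give distinct sets $W$. In the second sum, any one term is at least $\max\{0,-2t\}-r\gamma_{\max}$. Hence
\[
 \Psi_0(\beta)\ge cn\log\cosh(c\gamma_{\max})-C\gamma_{\max}+|t|.
\]
On the other hand, $\Psi_0\le r\log n+1$ when $\gamma=0$ and $t=r\log n$. So for large $n$, the function $\Psi$ attains its minimum at a point with $|t|+\gamma_{\max}=O(\log n)$. This point is $\beta^*$, and $\log K=O(\log n)$.\qed

\end{document}
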